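\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newcommand\fl[1]{\lfloor #1\rfloor}
\newcommand\ce[1]{\lceil #1\rceil}
\newcommand\abs[1]{\lvert #1\rvert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\title{A short proof of the independent domination bound for graphs with bounded maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The independent domination number $i(G)$ of a graph $G$ is the smallest size of a maximal independent set.
Cho, Kim, Kim, and Oum proved that, outside an explicit family, a connected $n$-vertex graph $G$ of maximum degree at most $\Delta$ satisfies
$i(G)\le(1-\frac{\Delta}{\fl{\Delta^2/4}+\Delta})n$ if $\Delta=4$ or $\Delta\ge6$, and $i(G)\le\frac59n$ if $\Delta=5$.
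They also determined $i(G)$ for the graphs in the family.
We give a short proof of their full theorem.
It applies a greedy argument to a vertex cover of one arbitrary spanning tree, and it finds the exceptional graphs by moving the root of that tree.
\end{abstract}

\section{Introduction}

Graphs are finite and simple.
The degree of a vertex $v$ in a graph $G$ is denoted by $d_G(v)$ and its closed neighborhood by $N_G[v]$.
For $U\subseteq V(G)$, let $N_G(U)$ be the set of vertices with a neighbor in $U$, let $G[U]$ be the subgraph induced by $U$, and let $G-U=G[V(G)\setminus U]$.
We identify a component with its vertex set.

A set of vertices is \emph{independent} if it spans no edge, and $\alpha(G)$ is the largest size of such a set.
An independent set $S$ is \emph{dominating} if $N_G(S)=V(G)\setminus S$, or equivalently, if it is maximal.
The smallest size of an independent dominating set is denoted by $i(G)$.
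Since every independent set extends to a maximal one,
\begin{equation}\label{eq:dual}
 \abs{V(G)}-i(G)=\max\{\abs{N_G(I)}: I\text{ is independent in }G\}.
\end{equation}

For an $n$-vertex graph $G$ without isolated vertices, a theorem of Bollob\'as and Cockayne~\cite{BC} gives $i(G)\le n+2-2\sqrt n$.
Akbari et~al.~\cite{Akbari} obtained the bound $n/2$ when the maximum degree is at most $3$, and Cho, Choi, and Park~\cite{CCP} obtained $5n/9$ when it is at most $4$.
The latter authors conjectured a sharp bound for every maximum degree.
Cho, Kim, Kim, and Oum~\cite{CKKO} confirmed the conjecture and proved the following theorem for connected graphs.
Throughout the paper, $\Delta\ge4$ is a fixed integer and
\[
 t_0=\frac{\Delta}{\fl{\Delta^2/4}+\Delta},
 \qquad
 t=\begin{cases}4/9&\text{if }\Delta=5,\\ t_0&\text{if }\Delta\ne5.\end{cases}
\]
Note that $t\le t_0<1$, as $t_0=5/11$ for $\Delta=5$.

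\begin{theorem}[{\cite[Theorem 1.1]{CKKO}}]\label{thm:weak}
Every connected $n$-vertex graph $G$ of maximum degree at most $\Delta$ satisfies $i(G)\le(1-t_0)(n-1)+1$ if $\Delta\ne5$, and $i(G)\le\max\{\frac59n,(1-t_0)(n-1)+1\}$ if $\Delta=5$.
\end{theorem}

The full result also describes the extremal graphs.
By a \emph{core} we mean a complete graph on $\fl{\Delta/2}+1$ or $\ce{\Delta/2}+1$ vertices or, if $\Delta=4$, any odd cycle.
As in \cite[Section 3]{CKKO}, a connected graph $G$ is \emph{$\Delta$-special} if the set $X$ of its vertices lying on cycles has three properties:
all vertices of $X$ have degree $\Delta$, all components of $G[X]$ are cores, and $V(G)\setminus X$ is independent.
In particular, $K_1$ is $\Delta$-special.

\begin{theorem}[{\cite[Theorem 1.2]{CKKO}}]\label{thm:full}
Let $G$ be a connected $n$-vertex graph of maximum degree at most $\Delta$.
\begin{enumerate}[(i)]
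 \item If $G$ is $\Delta$-special, then $i(G)=(1-t_0)(n-1)+1$.
 \item Otherwise, $i(G)\le(1-t)n$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:weak} follows at once, and summing over components gives the version for disconnected graphs \cite[Theorem 4.1]{CKKO}.

We give a short proof of Theorem~\ref{thm:full}.
The proof in \cite{CKKO}, the only earlier one known to us, is an induction that deletes edges or closed neighborhoods from $G$.
Both operations can create $\Delta$-special components, which must then be analyzed.
We avoid that induction by means of two ideas.
\begin{enumerate}[(1)]
 \item Partition $V(G)$ into stars and choose an independent set greedily among their centers.
 This proves the bound unless the centers induce a component in which every vertex has $\Delta$ neighbors, each of them a center or one of its own leaves.
 \item Take the stars from a rooted spanning tree, with every leaf of a star a child of its center.
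 A component as in (1) is then closed under taking parents, so it contains the root.
 Moving the root through the centers reveals the whole structure of $G$.
\end{enumerate}
As a result, we need neither the edge-deletion lemma, nor the formula for graphs glued at a vertex, nor the analysis of special components \cite[Lemmas 2.1 and 2.2, Claim 4.2]{CKKO}.
Moreover, one numerical lemma serves both the greedy step and the regular case.

Several ingredients come from earlier work.
Bounding $i(G)$ through an independent set of star centers goes back to Bollob\'as and Cockayne~\cite{BC}.
Similar conversions of a dominating set into an independent one are used to compare $i(G)$ with the domination number~\cite{BV,CCP,FOS}; that of Brinkmann and Van Overberghe~\cite{BV} also combines a greedy step with a coloring.
Lemma~\ref{lem:greedy} is in the style of the greedy bounds for weighted independent sets~\cite{STY}.
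Its choice of a vertex, and the treatment of regular graphs in Lemma~\ref{lem:core}, adapt arguments that \cite{CKKO} applies to graphs with pendant vertices.
The new point is (2), which makes these arguments apply directly to every connected graph.

The only result we use without proof is Brooks' theorem~\cite{Brooks}: a connected graph of maximum degree $a$ that is neither complete nor an odd cycle is $a$-colorable.
It is used in \cite{CKKO} as well.

Section~\ref{sec:lem} carries out (1).
Section~\ref{sec:special} proves Theorem~\ref{thm:full}(i) by a direct count, and Section~\ref{sec:main} uses (2) to prove Theorem~\ref{thm:full}(ii).

\section{Three lemmas}\label{sec:lem}

Call a pair $(a,b)$ \emph{balanced} if $\{a,b\}=\{\fl{\Delta/2},\ce{\Delta/2}\}$.
In this case $a+b=\Delta$ and $a,b\ge2$.

\begin{lemma}\label{lem:num}
Let $a\ge0$ and $b\ge1$ be integers with $a+b\le\Delta$.
If $(a,b)$ is balanced, then $a+b=t_0((a+1)(b+1)-1)$.
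Otherwise, $a+b\ge t(a+1)(b+1)$.
\end{lemma}
\begin{proof}
Put $s=a+b$, so that $(a+1)(b+1)=s+ab+1$.
A balanced pair has $s=\Delta$ and $ab=\fl{\Delta^2/4}$, which gives the equality.

For any other pair we must show that $ab+1\le cs$, where $c=1/t-1$.
If $s=\Delta$, then $ab+1\le\fl{\Delta^2/4}\le cs$.
So let $s<\Delta$.
We have $c=1$ for $\Delta=4$, $c=\frac54$ for $\Delta=5$, and $c\ge\frac{\Delta^2-1}{4\Delta}\ge\frac\Delta4-\frac1{24}$ for $\Delta\ge6$.
If $s\le3$, then $ab+1\le s\le cs$.
If $s=4$, then $ab+1\le5\le cs$.
If $s\ge5$, then
\[
 \frac{ab+1}{s}\le\frac s4+\frac1s\le\frac{\Delta-1}{4}+\frac15=\frac\Delta4-\frac1{20}<c.\qedhere
\]
\end{proof}

A \emph{weighted graph} is a graph $H$ in which each vertex $x$ has an integer \emph{weight} $\ell(x)$ with $1\le\ell(x)\le\Delta-d_H(x)$.
One should think of $x$ as the center of a star with $\ell(x)$ leaves outside $H$.
For $U\subseteq V(H)$ and an independent set $I$ of $H$, put
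\[
 w(U)=\sum_{x\in U}(\ell(x)+1),\qquad
 g_H(I)=\abs{N_H(I)}+\sum_{x\in I}\ell(x).
\]
We call $H$ \emph{good} if $g_H(I)\ge t\,w(V(H))$ for some independent set $I$.
A component of $H$ is \emph{balanced} if, for some balanced pair $(a,b)$, all its vertices have degree $a$ and weight $b$.

\begin{lemma}\label{lem:greedy}
A weighted graph $H$ with no balanced component is good.
\end{lemma}
\begin{proof}
We use induction on $\abs{V(H)}$, the case $V(H)=\emptyset$ being trivial.
We first find a vertex $v$ such that
\begin{equation}\label{eq:step}
 d_H(v)+\ell(v)\ge t\,w(N_H[v]).
\end{equation}
Let $b$ be the largest weight, let $v$ have weight $b$, and put $a=d_H(v)$.
Then $w(N_H[v])\le(a+1)(b+1)$, with strict inequality if $v$ has a neighbor of smaller weight.
By Lemma~\ref{lem:num} and $t\le t_0$, the inequality \eqref{eq:step} can fail only if $(a,b)$ is balanced and all neighbors of $v$ have weight $b$.
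If it failed for every vertex of weight $b$, then a component containing such a vertex would be balanced.
So some $v$ satisfies \eqref{eq:step}.

Let $H'=H-N_H[v]$, with the same weights.
A vertex $x$ in a balanced component of $H'$ has $d_{H'}(x)+\ell(x)=\Delta$, so it has lost no neighbor.
Such a component would thus be a balanced component of $H$, and hence there is none.
By induction, $g_{H'}(I)\ge t\,w(V(H'))$ for some independent set $I$ of $H'$.
Then $I\cup\{v\}$ is independent in $H$, and
\[
 g_H(I\cup\{v\})=g_{H'}(I)+d_H(v)+\ell(v)\ge t\,w(V(H)).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:core}
If a weighted graph is not good, then it has a balanced component that is a core.
\end{lemma}
\begin{proof}
A disjoint union of good weighted graphs is good, so some component $K$ is not good.
By Lemma~\ref{lem:greedy}, $K$ is balanced, say with $m$ vertices of degree $a$ and weight $b$.
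We have $w(K)=(b+1)m$, and a maximum independent set $I$ of $K$ has $g_K(I)=m+(b-1)\alpha(K)$.

Suppose that $K$ is not a core; in particular, it is not complete.
If $K$ is not an odd cycle, then $\alpha(K)\ge m/a$ by Brooks' theorem, and Lemma~\ref{lem:num} for the pair $(a-1,b)$ gives
\[
 g_K(I)\ge\frac{(a-1)+b}{a}\,m\ge t(b+1)m.
\]
If $K$ is an odd cycle, then $a=2$, and so $\Delta=5$, $b=3$, and $m\ge5$.
Then $g_K(I)=2m-1\ge\frac49\cdot4m$.
In both cases $K$ is good, a contradiction.
\end{proof}

\section{Special graphs}\label{sec:special}

By \eqref{eq:dual}, the next proposition implies Theorem~\ref{thm:full}(i).
Its last assertion will be used to rule out extra edges at the end of the main proof.

\begin{proposition}\label{prop:special}
Let $G$ be a $\Delta$-special graph on $n$ vertices, let $X$ be the set of its vertices lying on cycles, and let $Y=V(G)\setminus X$.
The maximum of $\abs{N_G(I)}$ over all independent sets $I$ is $t_0(n-1)$.
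For any $y,z\in Y$, it is attained by a set $I\subseteq X$ with $y,z\notin N_G(I)$.
\end{proposition}
\begin{proof}
Let $K$ range over the components of $G[X]$.
All vertices of $K$ have the same number $b_K\in\{\fl{\Delta/2},\ce{\Delta/2}\}$ of neighbors in $Y$, and
\[
 \abs K+(b_K-1)\alpha(K)=t_0\bigl((b_K+1)\abs K-1\bigr).
\]
Indeed, for a complete graph this is Lemma~\ref{lem:num}, and for an odd cycle with $\Delta=4$ both sides equal $(3\abs K-1)/2$.

The set $Y$ is nonempty; fix $y,z\in Y$, possibly equal.
Every edge outside $G[X]$ is a bridge joining $X$ to $Y$, so contracting each $K$ to a vertex gives a tree.
Root this tree at $y$.
Each $K$ has $b_K\abs K-1$ children, and each vertex of $Y\setminus\{y\}$ is a child of exactly one $K$.
Thus $n-1=\sum_K((b_K+1)\abs K-1)$.
Since $Y$ is independent, every independent set $I$ of $G$ satisfies
\begin{equation}\label{eq:count}
\begin{aligned}
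 \abs{N_G(I)}&\le\sum_K\bigl(\abs{K\setminus I}+b_K\abs{K\cap I}\bigr)\\
 &\le\sum_K\bigl(\abs K+(b_K-1)\alpha(K)\bigr)=t_0(n-1).
\end{aligned}
\end{equation}

In each $K$, mark the vertex adjacent to the parent of $K$.
If $z\ne y$, also mark the neighbor of $z$ in the parent of $z$.
Each $K$ has at most two marked vertices, and so it has an independent set of $\alpha(K)$ unmarked vertices.
Indeed, a complete core has at least three vertices, and deleting one or two vertices from a cycle of length $2k+1$ leaves a bipartite graph on at least $2k-1$ vertices.
Let $I$ be the union of these sets.
Then $N_G(I)$ contains $X\setminus I$, and the edges from $K\cap I$ to $Y$ lead to distinct children of $K$, none of which is $z$.
Hence equality holds in \eqref{eq:count} and $y,z\notin N_G(I)$.
\end{proof}

\section{Main theorem}\label{sec:main}

It remains to prove Theorem~\ref{thm:full}(ii), which we state in contrapositive form.

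\begin{theorem}\label{thm:main}
If a connected $n$-vertex graph $G$ of maximum degree at most $\Delta$ has $i(G)>(1-t)n$, then $G$ is $\Delta$-special.
\end{theorem}
\begin{proof}
As $K_1$ is $\Delta$-special, we may assume that $n\ge2$.
By \eqref{eq:dual},
\begin{equation}\label{eq:small}
 \abs{N_G(I)}<tn\quad\text{for every independent set $I$ of $G$.}
\end{equation}
Take any spanning tree $T$ of $G$ and root it at the neighbor $r$ of a leaf of $T$.
Working from the leaves toward the root, put a vertex in $X$ if it has a child in $Y$, and put it in $Y$ otherwise.
(This is the usual greedy vertex cover of a tree.)
Then $r\in X$, every vertex of $X$ has a child in $Y$, and no edge of $T$ has both ends in $Y$.
The tree $T$ and the sets $X$ and $Y$ stay fixed from now on.

\begin{claim}\label{clm:root}
Every component $K$ of $G[X]$ has the following properties.
\begin{enumerate}[(a)]
 \item $K$ is a core, and its vertices have degree $\Delta$ in $G$.
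 \item Every edge of $G$ with exactly one end in $K$ belongs to $T$.
 \item $T[K]$ is connected.
\end{enumerate}
\end{claim}
\begin{proof}
Suppose not.
Among the vertices of components that violate the claim, choose $s$ nearest to $r$ in $T$, possibly $s=r$.
Move the root of $T$ to $s$, and for $x\in X$ let $\ell(x)$ be the number of children of $x$ in $Y$ with respect to the new root.

We check that $\ell(x)\ge1$.
If $x=s$, or if $x$ is not on the path of $T$ from $r$ to $s$, then $x$ keeps all its former children.
Otherwise $x$ is nearer to $r$ than $s$ is, so its component satisfies (a) and (b).
Then $T$ joins $x$ to at least $\fl{\Delta/2}\ge2$ vertices of $Y$, at most one of which is its parent.

Since also $d_{G[X]}(x)+\ell(x)\le d_G(x)\le\Delta$, the weights $\ell$ make $H=G[X]$ a weighted graph.
Every vertex of $Y$ is a child of exactly one vertex of $X$.
Hence $w(X)=n$, and $g_H(I)\le\abs{N_G(I)}$ for every independent set $I$ of $H$.
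By \eqref{eq:small}, $H$ is not good, and Lemma~\ref{lem:core} gives a balanced component $K$ of $H$ that is a core.

Each $x\in K$ has $d_H(x)+\ell(x)=\Delta$.
Thus $d_G(x)=\Delta$, and every neighbor of $x$ in $G$ outside $K$ is a child of $x$.
This gives (a) and (b) for $K$.
It also shows that the parent of each vertex of $K\setminus\{s\}$ lies in $K$.
So $K$ contains the path of $T$ from any of its vertices to $s$.
Therefore $K$ satisfies (c) and contains $s$, contrary to the choice of $s$.
\end{proof}

Let $G_0=T\cup G[X]$.
This is a connected spanning subgraph of $G$ in which $Y$ is independent, and by (b) it contains every edge of $G$ with an end in $X$.
If $e$ is an edge between $X$ and $Y$, then by (c) each component of $G[X]$ lies within one component of $T-e$, so $e$ is a bridge of $G_0$.
Together with (a), this shows that the vertices on cycles of $G_0$ are exactly those of $X$, and that $G_0$ is $\Delta$-special.

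If $G\ne G_0$, then $G$ has an edge $yz$ with $y,z\in Y$.
Proposition~\ref{prop:special}, applied to $G_0$, gives an independent set $I\subseteq X$ with $\abs{N_G(I)}=t_0(n-1)$ and $y,z\notin N_G(I)$.
Then $I\cup\{y\}$ is independent in $G$ and has the additional neighbor $z$, so
\[
 \abs{N_G(I\cup\{y\})}\ge t_0(n-1)+1>tn.
\]
This contradicts \eqref{eq:small}.
Hence $G=G_0$, and $G$ is $\Delta$-special.
\end{proof}

\end{document}
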